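\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{propC}{Proposition C}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\newcommand{\II}{\mathrm{II}}
\let\epsi\varepsilon

\begin{document}

\title{Soap bubbles in open 3-manifolds\\ and positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bessi\`eres, Besson and Maillot: a complete orientable $3$-manifold with bounded geometry and uniformly positive scalar curvature is a possibly infinite connected sum of copies of $S^2\times S^1$ and of spherical manifolds of finitely many types. Scalar curvature is used once, to enclose a compact set by nearby $2$-spheres. In the manifold, this gives the decomposition. In the universal cover, it excludes aspherical summands and gives an explicit bound for the order of the fundamental groups of the spherical ones.
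\end{abstract}

\section{Introduction}

By the work of H.~Kneser and G.~Perelman, a closed orientable $3$-manifold can be cut along finitely many $2$-spheres into prime pieces whose topology is understood. An open $3$-manifold need not have such a decomposition, even with infinitely many spheres (see e.g.~\cite{Mai}). L.~Bessi\`eres, G.~Besson and S.~Maillot~\cite{BBM} showed that it has one under suitable curvature hypotheses. The purpose of this note is to prove their theorem by simpler means.

We keep their terminology. A $3$-manifold $M$ is a \emph{connected sum} of members of a class $\mathcal X$ if one can cut $M$ along a locally finite family of disjoint embedded $2$-spheres so that each piece, once its boundary spheres are capped off with $3$-balls, is diffeomorphic to a member of $\mathcal X$. A \emph{spherical} manifold is a quotient of the round $S^3$ by a finite group of isometries acting freely. A riemannian metric has \emph{uniformly positive scalar curvature} if its scalar curvature $R$ has positive infimum. It has \emph{bounded geometry} if its sectional curvature is bounded and its injectivity radius has positive infimum.

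\begin{theo}[{\cite[Theorem 1.1]{BBM}}]\label{thm:main}
Suppose that the connected, orientable $3$-manifold $M$ has a complete metric with bounded geometry and uniformly positive scalar curvature. Then $M$ is a connected sum of members of $\mathcal F\cup\{S^2\times S^1\}$, for some finite collection $\mathcal F$ of spherical manifolds.
\end{theo}

The closed case is due to Perelman~\cite{Per}. For an open manifold there are three things to do: find spheres which cut $M$ into compact pieces, exclude aspherical summands, and show that $\mathcal F$ is finite. In~\cite{BBM} all three come from the construction of a Ricci flow with surgery on open manifolds.

The first two have since been done without bounded geometry. M.~Gromov \cite[\S 3.10.2]{Gro} and J.~Wang~\cite{Wan} obtain the spheres as $\mu$-bubbles, i.e.\ minimising surfaces of prescribed mean curvature. Aspherical summands are then excluded by a separate obstruction theorem. Wang proves it by minimising area in isotopy classes. S.~Chen~\cite{Che1} quotes it from~\cite{CCZ}, and in~\cite{Che2} reduces it to the closed case by a conformal deformation and doubling. F.~Balacheff, T.~Gil Moreno de Mora Sard\`a and S.~Sabourau~\cite{BGS} start instead from the fill radius estimate of Gromov--Lawson~\cite{GL83} and Schoen--Yau~\cite{SY83}, which rests on the Plateau problem and on a radius estimate for stable discs. They find the spheres by compressing surfaces. Recently J.~You and H.~Zhang~\cite{YZ} have treated scalar curvature which is merely positive. These theorems do not assert the finiteness of $\mathcal F$, and we know of no earlier proof of it which does not run a Ricci flow on $M$.

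Our observation is that the tool used for the first task is enough for the other two. Gromov's lemma says that if $R>1$, then any compact set can be enclosed by spheres within distance $10$ of it. We apply it to a \emph{loop in the universal cover}. There, a region bounded by spheres is simply connected, so the loop contracts in its $10$-neighbourhood. It follows that the universal cover resembles a tree at a universal scale, and this leaves no room for aspherical summands. It also forces every finite group of deck transformations to have an orbit of universally bounded diameter, whose points can be counted by comparing volumes.

The analysis is thus reduced to one minimisation problem, whose second variation is needed only for parallel surfaces. We use no flow on $M$, no Plateau problem, no radius or diameter estimate for stable surfaces, no obstruction theorem for positive scalar curvature, and no finiteness theorem of Cheeger type. Like~\cite{Gro,Wan,BGS}, we take as known the topology of \emph{closed} $3$-manifolds, Perelman's work included (Theorem~\ref{thm:closed}). What we prove is the following more precise statement, whose first part is the theorem of Gromov and Wang.

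\begin{theo}\label{thm:quant}
Let $(M,g)$ be a complete, connected, orientable riemannian $3$-manifold with $R>1$.
\begin{enumerate}
\item[(i)] $M$ is a connected sum of spherical manifolds and copies of $S^2\times S^1$.
\item[(ii)] Suppose that $\Ric\ge-2\Lambda g$ and that all balls of radius $1$ have volume at least $v$, where $\Lambda,v>0$. Then every spherical manifold $P$ in this sum satisfies
$$|\pi_1P|\le V_\Lambda/v,$$
where $V_\Lambda$ is the volume of a ball of radius $121$ in the hyperbolic $3$-space of curvature $-\Lambda$.
\end{enumerate}
\end{theo}

Theorem~\ref{thm:main} follows at once. Rescale the metric so that $R>1$. Bounded geometry provides $\Lambda$ and, by G\"unther's volume comparison, $v$. There are finitely many groups of order at most $V_\Lambda/v$, and each has finitely many representations in $O(4)$ up to conjugacy. Hence only finitely many spherical manifolds can occur. As in~\cite{BBM}, the collection $\mathcal F$ depends only on the bounds in the hypotheses.

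From now on we adopt a standing convention:
\begin{center}
\emph{$(M,g)$ is a complete, connected, orientable $3$-manifold with $R>1$.}
\end{center}

In Section~\ref{sec:domains} we reduce Theorem~\ref{thm:quant} to Propositions A, B and C. The first is Gromov's lemma, which is proved in Section~\ref{sec:A}. Section~\ref{sec:bottle} applies it to the universal cover, and the other two propositions are deduced in Sections~\ref{sec:B} and~\ref{sec:C}. The last section contains some consequences, the converse of Theorem~\ref{thm:main}, and a question.

\section{Domains bounded by spheres}\label{sec:domains}

\subsection{Definitions}

We denote by $\widetilde M$ the riemannian universal cover of $M$. It also satisfies the standing convention. We write $N(K,r)$ for the closed $r$-neighbourhood of a set $K$, and $[xy]$ for a minimising geodesic segment from $x$ to $y$.

\begin{defi}
A \emph{domain} in $M$ is a smooth compact $3$-dimensional submanifold. It may be disconnected or have empty boundary. It is \emph{bounded by spheres} if each component of its boundary is a $2$-sphere. If $W$ is a connected domain bounded by spheres, we let $\widehat W$ be the closed manifold obtained by capping off $\partial W$ with balls, and call $\widehat W$ a \emph{summand} of $M$.
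\end{defi}

\begin{lem}\label{lem:inj}
Let $W\subset M$ be a connected domain bounded by spheres. Then $\pi_1W\to\pi_1\widehat W$ is an isomorphism and $\pi_1W\to\pi_1M$ is injective.
\end{lem}

\begin{proof}
The first assertion is van Kampen's theorem. For the second, it is therefore enough to extend the inclusion $W\to\widehat W$ to a continuous map $M\to\widehat W$. Send an exterior collar of each boundary sphere onto the corresponding ball, collapsing the far side of the collar to the centre. By Tietze's theorem, the rest of $M$ can be sent into an arc passing through all the centres.
\end{proof}

A manifold is \emph{aspherical} if its universal cover is contractible. The next statement combines Kneser's theorem and the sphere theorem \cite[Chapters 3 and 4]{Hem} with Perelman's theorem that closed $3$-manifolds with finite fundamental group are spherical~\cite{Per,MT}.

\begin{theo}\label{thm:closed}
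A closed, connected, orientable $3$-manifold can be cut along finitely many disjoint separating $2$-spheres so that each capped-off piece is spherical, aspherical, or diffeomorphic to $S^2\times S^1$.
\end{theo}

\subsection{Deduction of Theorem~\ref{thm:quant} from Propositions A, B, C}

\begin{propA}
For every nonempty compact set $K\subset M$ there is a domain $\Omega$ bounded by spheres such that $K\subset\Int\Omega$ and $\Omega\subset N(K,10)$.
\end{propA}

\begin{propB}
No summand of $M$ is aspherical.
\end{propB}

\begin{propC}
For every finite subgroup $\Gamma\subset\pi_1M$ there is a point $x\in\widetilde M$ such that $d(x,\gamma x)\le120$ for all $\gamma\in\Gamma$.
\end{propC}

\begin{proof}[Proof of Theorem~\ref{thm:quant} assuming Propositions A, B, C]
(i) Fix $q\in M$ and set $\Omega_0:=\emptyset$. For $k\ge1$, let $\Omega_k$ be given by Proposition~A applied to $\Omega_{k-1}\cup\overline{B(q,k)}$. The boundary spheres of the $\Omega_k$ are disjoint and form a locally finite family. They cut $M$ into connected domains $W$, namely the components of the sets $\Omega_k\setminus\Int\Omega_{k-1}$.

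Apply Theorem~\ref{thm:closed} to each $\widehat W$. The capping balls can be shrunk off the resulting spheres by an ambient isotopy, so we may assume that these spheres lie in $\Int W$. Add them to the family. It remains locally finite, since a compact set meets only finitely many $W$. The capped-off pieces are now summands of $M$ which are spherical, aspherical, or diffeomorphic to $S^2\times S^1$. Proposition~B excludes the second possibility.

(ii) Let $P$ be a spherical summand. By Lemma~\ref{lem:inj}, $\pi_1P$ is isomorphic to a finite subgroup $\Gamma$ of $\pi_1M$. Let $x$ be given by Proposition~C. The ball $B(x,1)$ projects onto a ball of radius $1$ in $M$. Choose a Borel set $E\subset B(x,1)$ which projects bijectively onto that ball. The translates $\gamma E$, $\gamma\in\Gamma$, are disjoint, have volume at least $v$, and lie in $B(x,121)$. Bishop's inequality in $\widetilde M$ gives
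\[
|\Gamma|\,v\le\vol B(x,121)\le V_\Lambda. \qedhere
\]
\end{proof}

This way of counting deck transformations is classical; see e.g.~\cite{And}.

\section{Proof of Proposition A}\label{sec:A}

The proposition and its proof are due to Gromov \cite[\S 3.7.2]{Gro}. The existence argument follows J.~Zhu \cite[Proposition 2.1]{Zhu}, and the use of the Gauss equation goes back to R.~Schoen and S.-T.~Yau~\cite{SY79}. We give the details, since this is the only place where scalar curvature enters.

We use the basic theory of sets of finite perimeter~\cite{Mag}, including the following regularity theorem (cf.~\cite[Proposition 12]{CL}). If $h$ is a smooth function on a riemannian $3$-manifold, then a set which locally minimises $\Per(E)-\int_Eh$ coincides, up to a null set, with a region whose boundary is a smooth embedded surface.

\paragraph{Step 1: the prescribed mean curvature.}
The function $d(\cdot,K)/3$ is $\frac13$-Lipschitz, vanishes on $K$, and exceeds $10/3>\pi$ outside $N(K,10)$. Smoothing it and subtracting a small constant, we get a smooth function $\rho$ such that
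$$|\nabla\rho|\le\tfrac12,\qquad \rho<0\ \text{ on }K,\qquad \rho>\pi\ \text{ outside }N(K,10).$$
By Sard's theorem we may assume that $0$ and $\pi$ are regular values; the corresponding level sets are allowed to be empty. Since $M$ is complete, $M_s:=\{\rho\le s\}$ is compact for $s\le\pi$. On $\{0<\rho<\pi\}$ set $h:=\cot\rho$. Then $2|\nabla h|\le1+h^2$, so
\begin{equation}\label{eq:h}
R+h^2-2|\nabla h|>0.
\end{equation}

\paragraph{Step 2: the minimiser.}
Let $Z$ be a smooth vector field with $|Z|\le1$ which equals $\nabla\rho/|\nabla\rho|$ on a neighbourhood $U$ of $\rho^{-1}(\{0,\pi\})$. Its divergence is bounded on $M_\pi$. Hence for small $\epsi>0$ we have
\begin{equation}\label{eq:barrier}
h>\dv Z\ \text{ on }\{0<\rho\le2\epsi\},\qquad h<\dv Z\ \text{ on }\{\pi-2\epsi\le\rho<\pi\},
\end{equation}
and both of these sets lie in $U$. Consider the functional
$$\mathcal A(E):=\Per(E)-\int_{E\setminus M_\epsi}h$$
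on sets of finite perimeter with $M_\epsi\subset E\subset M_{\pi-\epsi}$. As $h$ is bounded on $M_{\pi-\epsi}\setminus M_\epsi$, compactness and lower semicontinuity give a minimiser $\Omega$.

Compare $\Omega$ with $\Omega':=(\Omega\cup M_{2\epsi})\cap M_{\pi-2\epsi}$. By the divergence theorem,
$$\Per(E)-\int_E\dv Z=\int_{\partial^*E}\bigl(1-\langle Z,\nu\rangle\bigr),$$
where $\partial^*E$ is the reduced boundary and $\nu$ is its outer normal. The last integrand is nonnegative. It vanishes on the new part of the boundary of $\Omega'$, where $\nu=Z$. So this quantity is no larger for $\Omega'$ than for $\Omega$, and
$$0\le\mathcal A(\Omega')-\mathcal A(\Omega)\le\int_{\Omega'\setminus\Omega}(\dv Z-h)+\int_{\Omega\setminus\Omega'}(h-\dv Z).$$
Both integrands are negative by~\eqref{eq:barrier}. Thus, up to a null set, $M_{2\epsi}\subset\Omega\subset M_{\pi-2\epsi}$. The constraints are therefore inactive, and by the regularity theorem we may take $\Omega$ to be a domain. It contains $K$ in its interior and lies in $N(K,10)$.

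\paragraph{Step 3: the boundary consists of spheres.}
Let $\Sigma$ be a component of $\partial\Omega$, with second fundamental form $\II$, mean curvature $H=\dv_\Sigma\nu$ and scalar curvature $R_\Sigma$. The first variation of $\mathcal A$ gives $H=h$ on $\Sigma$. Move $\Sigma$ to the parallel surface $\Sigma_t$ at signed distance $t$, leaving the other components fixed. The derivative of $\mathcal A$ along this family is $\int_{\Sigma_t}(H-h)$. Differentiating again at $t=0$ and using minimality, we get
$$\int_\Sigma\bigl(\Ric(\nu,\nu)+|\II|^2+\langle\nabla h,\nu\rangle\bigr)\le0.$$
The Gauss equation reads $2\bigl(\Ric(\nu,\nu)+|\II|^2\bigr)=R-R_\Sigma+H^2+|\II|^2$. With the Gauss--Bonnet formula and~\eqref{eq:h}, this yields
$$4\pi\chi(\Sigma)=\int_\Sigma R_\Sigma\ge\int_\Sigma\bigl(R+h^2-2|\nabla h|\bigr)>0.$$
Since $\Sigma$ is orientable, it is a sphere. \qed

\section{Bottlenecks}\label{sec:bottle}

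We now apply Proposition~A in $\widetilde M$. We need the planar Knaster--Kuratowski--Mazurkiewicz lemma~\cite{KKM}, in the following form: \emph{if a triangle is covered by three closed sets, the $i$-th of which contains the $i$-th side, then the three sets have a common point.}

\begin{lem}[Bottleneck lemma]\label{lem:bottle}
Let $x,y\in\widetilde M$ and $m\in[xy]$. Then every path from $x$ to $y$ meets $\overline{B(m,30)}$.
\end{lem}

\begin{proof}
Let $A_1$ and $A_2$ be the two subsegments into which $m$ divides $[xy]$, and let $A_3$ be the given path. Together they form a loop, with image $K$. By Proposition~A, $K$ lies in a connected domain $W\subset N(K,10)$ bounded by spheres. By Lemma~\ref{lem:inj} applied to $\widetilde M$, this domain is simply connected. Hence there is a continuous map from a triangle to $W$ which sends the three sides onto $A_1,A_2,A_3$.

The preimages of the sets $N(A_i,10)$ are closed and cover the triangle, and the $i$-th contains the $i$-th side. So there are points $z\in\widetilde M$ and $a_i\in A_i$ with $d(z,a_i)\le10$ for $i=1,2,3$. Since $[xy]$ is minimising,
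$$d(a_1,m)+d(m,a_2)=d(a_1,a_2)\le20.$$
One of $a_1,a_2$ is therefore within $10$ of $m$, and both are within $20$ of $a_3$. Thus $d(m,a_3)\le30$.
\end{proof}

\noindent\emph{Remark.} The conclusion is J.~Manning's bottleneck property~\cite{Man}. Up to constants, it also follows from \cite[Theorem 10.7 and Corollary 10.11]{GL83}, where a similar triangle argument appears. The simplification is that the filling disc is supplied by Proposition~A and Lemma~\ref{lem:inj}, with no further analysis.

\section{Proof of Proposition B}\label{sec:B}

The idea of playing a fill radius bound against one-endedness is due to M.~Ramachandran and J.~Wolfson~\cite{RW}, and is also used in~\cite{BGS}. Recall that a connected noncompact manifold has \emph{one end} if, for every compact set $C$, any two points outside some larger compact set can be joined by a path which avoids $C$.

Suppose that a summand $P=\widehat W$ is aspherical. Its universal cover $\widetilde P$ is contractible, hence noncompact. By Poincar\'e duality $H^1_c(\widetilde P)\cong H_2(\widetilde P)=0$, so $\widetilde P$ has one end.

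Let $Y$ be a component of the preimage of $W$ in $\widetilde M$. It is closed in $\widetilde M$, and its stabiliser $G\subset\pi_1M$ acts on it with compact quotient $W$. By Lemma~\ref{lem:inj}, $Y$ is the universal cover of $W$, and is obtained from $\widetilde P$ by removing the interiors of a locally finite family of disjoint closed balls. It is noncompact, because $G\cong\pi_1P$ is infinite.

The manifold $Y$ also has one end. Indeed, let $C\subset Y$ be compact. Two points of $Y$ which are far enough out can be joined by a path in $\widetilde P$ avoiding $C$ and the finitely many balls that meet $C$. If this path crosses other balls, we reroute it along their boundary spheres, and obtain a path in $Y\setminus C$.

Now choose $x_k,y_k\in Y$ whose distance in $\widetilde M$ tends to infinity, and let $m_k$ be the midpoint of $[x_ky_k]$. As $Y$ is path-connected, Lemma~\ref{lem:bottle} gives $d(m_k,Y)\le30$. After translating each segment by an element of $G$, we may therefore assume that all $m_k$ lie in a fixed compact set $K\subset\widetilde M$. Then $x_k$ and $y_k$ both go to infinity. Yet by Lemma~\ref{lem:bottle}, every path in $Y$ between them meets the compact set $Y\cap N(K,30)$. This is impossible, since $Y$ has one end. \qed

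\section{Proof of Proposition C}\label{sec:C}

We use the circumcentre argument familiar from trees and hyperbolic groups (cf.~\cite[III.$\Gamma$.3]{BH}). Let $O\subset\widetilde M$ be an orbit of $\Gamma$. The function
$$r(z):=\max_{o\in O}d(z,o)$$
is continuous, proper and $\Gamma$-invariant. Let $x$ be a point where it is minimal. Fix $\gamma\in\Gamma$, set $y:=\gamma x$, and let $m$ be the midpoint of $[xy]$. Choose $o\in O$ with $d(m,o)=r(m)$.

By Lemma~\ref{lem:bottle}, the path $[xo]\cup[oy]$ contains a point $z$ with $d(z,m)\le30$. Since $r(y)=r(x)$, we may assume by symmetry that $z\in[xo]$. We have $d(x,z)\ge\frac12d(x,y)-30$, so
$$r(x)\le r(m)\le30+d(z,o)=30+d(x,o)-d(x,z)\le r(x)+60-\tfrac12d(x,y).$$
Hence $d(x,y)\le120$. \qed

\medskip
The proofs of Theorems~\ref{thm:quant} and~\ref{thm:main} are now complete.

\section{Generalisations and open questions}\label{sec:general}

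\subsection{Consequences and generalisations}

Theorem~\ref{thm:quant} shows that in Theorem~\ref{thm:main}, bounded geometry can be weakened to lower bounds for the Ricci curvature and for the volume of unit balls. Its proof bounds the order of every finite subgroup of $\pi_1M$ by $V_\Lambda/v$. Round lens spaces show that such a bound has to depend on $v$. On the other hand, our argument says nothing about the existence of Ricci flow with surgery on open manifolds, which is a result of~\cite{BBM} of independent interest.

For completeness we recall why the converse of Theorem~\ref{thm:main} holds (see also \cite[Appendix A]{BBMM}). Consider a connected sum as in its conclusion. If a piece has more than three boundary spheres, a new sphere enclosing two of them splits off a thrice-punctured $S^3$ and lowers their number by one. We may thus assume that each piece has at most three boundary spheres, so that there are finitely many pieces up to diffeomorphism. The Gromov--Lawson construction~\cite{GL80} gives each of these models a metric of positive scalar curvature which is a round cylinder near each boundary sphere, with the same small radius throughout. Every diffeomorphism of $S^2$ is isotopic to an isometry, so these metrics can be glued together. Being built from finitely many compact models, the result is complete, with bounded geometry and uniformly positive scalar curvature.

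\subsection{Open questions}

The Ricci curvature bound was used only to estimate the volume of one ball in $\widetilde M$. We do not know whether it is needed.

\begin{question}
Does Theorem~\ref{thm:main} remain true if bounded geometry is replaced by a positive lower bound for the injectivity radius alone?
\end{question}

\end{document}
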